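# A short proof of unique continuation for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta and Mönkkönen proved that if $P(D)f$ and $(-\Delta)^sf$ vanish on a common nonempty open set, with $P\neq0$ and $s\notin\mathbb Z$, then $f=0$. We give a short, self-contained proof for all dimensions and all orders at once. For a mollification $u$ of $P(D)f$ and a suitable exponent $a$, the integral $\int u(y)(t+|x-y|^2)^{-a}\,dy$ is real analytic in $(x,t)$. The hypotheses say that its Taylor series vanishes at a point, so it is identically zero. Rescaling and letting $t\downarrow0$ gives $u=0$.

## 1. The theorem and its earlier proofs

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $D=-i\partial$, and $(-\Delta)^sf=\mathcal F^{-1}(|\xi|^{2s}\hat f)$.

**Theorem 1.** *Let $n\ge1$ and $s\in\mathbb R\setminus\mathbb Z$. Let $V\subset\mathbb R^n$ be nonempty and open, and let $P$ be a nonzero polynomial with complex coefficients. Let $f$ be a tempered distribution whose Fourier transform is a function satisfying*

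$$
\int_{\mathbb R^n}(1+|\xi|^{2s})\,|\hat f(\xi)|\,(1+|\xi|)^{-N}\,d\xi<\infty\quad\text{for some }N. \tag{1}
$$

*If $P(D)f=0$ and $(-\Delta)^sf=0$ in $V$, then $f=0$.*

Condition (1) ensures that $(-\Delta)^sf$ is defined. Theorem 1 contains both cases of the main theorem of Ilmavirta and Mönkkönen [10, Theorem 1.1]:

- $f\in H^r(\mathbb R^n)$ for some $r\in\mathbb R$, and $s>-n/4$. Then (1) follows from Cauchy–Schwarz, since $|\xi|^{2s}\in L^2_{\rm loc}$.
- $f\in\mathscr O_C'(\mathbb R^n)$ is a rapidly decreasing distribution, and $s>-n/2$. Then (1) holds because $\hat f$ is smooth and polynomially bounded, and $|\xi|^{2s}\in L^1_{\rm loc}$.

### Earlier proofs

The difficulty lies in the case $P=1$. The proof in [10] quotes this case from Covi, Mönkkönen and Railo [5]. There are three main approaches to it.

**Extension and Carleman estimates.** The result in [5] rests on the case $0<s<1$, proved by Ghosh, Salo and Uhlmann [8]. They use the Caffarelli–Silvestre extension problem [4] and Rüland's Carleman estimates [14].

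**The heat semigroup.** The method of Feizmohammadi, Ghosh, Krupchyk and Uhlmann [6] uses heat kernel bounds, repeated integration by parts in time, a moment argument, and unique continuation for the heat equation.

**Inversion and polynomial approximation.** This approach goes back to M. Riesz [13] and is the simplest one known to me. It was developed for Riesz potentials in [9, 1]. In 2026 Berger and Schilling [3] gave an elementary version for $0<s<1$, which Prasad [12] adapted to nonlinear equations. One mollifies and writes the operator as an integral. Three steps then remain:

1. An induction over multi-indices shows that each function $y^\alpha|y|^{-n-2s-2|\alpha|}$ is a linear combination of derivatives of $|y|^{-n-2s}$.
2. The Stone–Weierstrass theorem is applied in the inverted variables $y/|y|^2$.
3. A duality argument turns density into uniqueness.

### What is new

The contribution is the proof in Section 3. It keeps the two routine preliminaries of the third approach, mollification and the integral formula. It replaces steps 1–3 by applying the identity theorem to one explicit function and taking one limit. The only derivative we compute is that of $(t+b)^{-a}$ in the scalar variable $t$. We use no approximation theorem, moment problem, inversion or Carleman estimate, and no uniqueness theorem for a differential equation. There are no case distinctions on $n$, $s$ or the function space.

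Several ingredients have precedents. For $0<\sigma<1$, the function $t^\sigma F(x,t)$ below is a constant multiple of the Poisson integral of [4] at height $\sqrt t$, although we never use the equation it satisfies. Applying powers of the Laplacian to the hypothesis is also the first step in [6]. Analyticity of an extension was used by Masuda [11] for $s=1/2$, and by Banerjee and Garofalo [2] for parabolic operators. Rüland [15] expands a Poisson kernel in the normal variable to relate it to the heat kernel in an inverse problem. To my knowledge, the direct argument given here has not appeared before.

## 2. The integral formula

Away from the support of a function, the fractional Laplacian is given by its familiar kernel. This is classical (see [7, Chapter II]), and we include a proof for completeness.

**Lemma 2.** *For each $\sigma\in(0,\infty)\setminus\mathbb Z$ there is a constant $c_\sigma\neq0$ with the following property. If $(1+|\xi|^{2\sigma})\hat u\in L^1$ and $u=0$ in an open ball $B$, then*

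$$
(-\Delta)^\sigma u(x)=c_\sigma\int_{\mathbb R^n\setminus B}\frac{u(y)}{|x-y|^{n+2\sigma}}\,dy,\qquad x\in B. \tag{2}
$$

*Proof.* The distribution $R=\mathcal F^{-1}|\xi|^{2\sigma}$ is $O(n)$-invariant and homogeneous of degree $-n-2\sigma$. So on $\mathbb R^n\setminus\{0\}$ the distribution $|x|^{n+2\sigma}R$ is even and has zero radial and angular derivatives. It is therefore a constant $c_\sigma$. If $c_\sigma=0$, then $R$ is supported at the origin and $|\xi|^{2\sigma}$ is a polynomial, which is false for $\sigma\notin\mathbb Z$.

Let $\varphi\in C_c^\infty(B)$. The smooth function $(-\Delta)^\sigma\varphi=R*\varphi$ equals $c_\sigma\int\varphi(x)|x-y|^{-n-2\sigma}dx$ at each $y\notin\operatorname{supp}\varphi$. In particular it is integrable. Since $\hat u\in L^1$, Parseval's formula and Fubini's theorem give

$$
\int\varphi\,(-\Delta)^\sigma u=\int u\,(-\Delta)^\sigma\varphi
=c_\sigma\int\varphi(x)\int_{\mathbb R^n\setminus B}\frac{u(y)}{|x-y|^{n+2\sigma}}\,dy\,dx .
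$$

Both sides of (2) are continuous in $B$, so (2) follows. ∎

## 3. Proof of Theorem 1

**Step 1: mollify.** Choose an open ball $B$ and a nonzero $\phi\in C_c^\infty(\mathbb R^n)$ such that $x-\operatorname{supp}\phi\subset V$ for all $x\in B$. Put

$$
u=\phi*P(D)f,\qquad\text{so that}\qquad \hat u=P\hat\phi\,\hat f .
$$

The entire function $P\hat\phi$ is not identically zero, so it is nonzero almost everywhere on $\mathbb R^n$. It therefore suffices to prove that $u=0$.

By (1), the functions $\hat u$ and $|\xi|^{2s+2k}\hat u$ are integrable for all integers $k\geq0$. In particular, $u$ is bounded and continuous. Taking Fourier transforms shows that

$$
(-\Delta)^{s+k}u=\big((-\Delta)^kP(D)\phi\big)*(-\Delta)^sf .
$$

Fix an integer $m\ge0$ such that $\sigma=s+m>0$. The hypotheses and the choice of $\phi$ give

$$
u=0\quad\text{and}\quad(-\Delta)^{\sigma+k}u=0\quad\text{in }B,\qquad k=0,1,2,\dots \tag{3}
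$$

**Step 2: an analytic function.** Put $a=n/2+\sigma$ and define

$$
F(x,t)=\int_{\mathbb R^n\setminus B}\frac{u(y)}{(t+|x-y|^2)^{a}}\,dy
$$

on the set

$$
\Omega=\{(x,t)\in\mathbb R^n\times\mathbb R:\ t>-\operatorname{dist}(x,\mathbb R^n\setminus B)^2\}.
$$

This is the region above the graph of a continuous function, so it is open and connected. It contains both $B\times\{0\}$ and the half-space $\{t>0\}$.

The function $F$ is real analytic on $\Omega$. To see this, write $q=t+\sum_j(x_j-y_j)^2$. At a given point of $\Omega$, the ratio $q/(1+|y|^2)$ is positive on the closed set $\mathbb R^n\setminus B$ and tends to $1$ as $|y|\to\infty$. It is therefore at least some $2\delta>0$ on that set. A complex perturbation of $(x,t)$ of size $\varepsilon\le1$ changes $q$ by at most $C\varepsilon(1+|y|)$. Hence, in a complex neighbourhood of the given point,

$$
\operatorname{Re}q\ge\delta(1+|y|^2)\qquad\text{for all }y\notin B .
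$$

There the principal power $q^{-a}$ is holomorphic in $(x,t)$. It is bounded in modulus by $\delta^{-a}(1+|y|^2)^{-a}$, which is integrable because $2a>n$. So the integral is holomorphic in that neighbourhood and may be differentiated under the integral sign.

**Step 3: the identity theorem.** For $x\in B$ and $k\ge0$, formulas (2) and (3) give

$$
\frac{1}{k!}\,\partial_t^kF(x,0)
=\binom{-a}{k}\int_{\mathbb R^n\setminus B}\frac{u(y)}{|x-y|^{n+2\sigma+2k}}\,dy
=\binom{-a}{k}\frac{(-\Delta)^{\sigma+k}u(x)}{c_{\sigma+k}}=0 .
$$

Differentiating in $x$, we see that every derivative of $F$ vanishes on $B\times\{0\}$. Since $F$ is real analytic and $\Omega$ is connected, $F=0$ on $\Omega$.

Now take any $x\in\mathbb R^n$ and $t>0$. As $u=0$ in $B$, the integral defining $F(x,t)$ may be taken over all of $\mathbb R^n$. Substituting $y=x+\sqrt t\,w$ and using dominated convergence, we obtain

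$$
0=t^\sigma F(x,t)=\int_{\mathbb R^n}\frac{u(x+\sqrt t\,w)}{(1+|w|^2)^a}\,dw
\ \xrightarrow[t\downarrow0]{}\ u(x)\int_{\mathbb R^n}\frac{dw}{(1+|w|^2)^a}.
$$

Thus $u=0$, and so $f=0$. ∎

The assumption $s\notin\mathbb Z$ was used only to ensure that $c_{\sigma+k}\neq0$.

## 4. A by-product: vanishing at one point

The second theorem of Ilmavirta and Mönkkönen [10, Theorem 1.2] assumes only that $(-\Delta)^sf$ vanishes to infinite order at one point of $V$. It requires $n\ge2$ and $f$ compactly supported. Our argument gives it without these two restrictions.

**Corollary 3.** *In Theorem 1, the assumption that $(-\Delta)^sf=0$ in $V$ can be replaced by the following one: $(-\Delta)^sf$ is smooth near some $x_0\in V$ and vanishes to infinite order at $x_0$.*

*Proof.* Let $g=P(D)f$, and let $\sigma=s+m>0$ as before. By (1), for a large integer $M$ we can write $g=(1-\Delta)^Mh$ with $(1+|\xi|^{2\sigma})\hat h\in L^1$. Choose $\chi\in C_c^\infty(V)$ equal to $1$ on a ball $B\ni x_0$. Since $g=0$ in $V$, the Leibniz rule gives a finite sum

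$$
g=(1-\chi)(1-\Delta)^Mh=\sum_\alpha\partial^\alpha(b_\alpha h),
$$

where each $b_\alpha$ is a constant plus a test function and vanishes in $B$.

Convolution with a Schwartz function preserves integrability against $1+|\xi|^{2\sigma}$, so Lemma 2 applies to each $b_\alpha h$. By Step 2 at $t=0$, each $(-\Delta)^\sigma(b_\alpha h)$ is real analytic in $B$. Hence so is

$$
\sum_\alpha\partial^\alpha(-\Delta)^\sigma(b_\alpha h)=(-\Delta)^\sigma g=(-\Delta)^mP(D)(-\Delta)^sf .
$$

This function vanishes to infinite order at $x_0$, so it vanishes in $B$. Theorem 1, applied to $g$ on $B$ with order $\sigma$ and the polynomial $1$, gives $g=0$. Thus $P\hat f=0$ almost everywhere, and $f=0$. ∎
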